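# An $O(\mathrm{OPT}^{1-\delta})$-approximation for packing minor models of any connected graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed connected graph $H$, let $\mathsf{pack}_H(G)$ be the largest number of vertex-disjoint subgraphs of $G$ that each have an $H$ minor. When $H$ is planar, this number can be approximated within a factor $O(\log \mathrm{OPT})$ by means of the Erdős–Pósa property. When $H$ is not planar, that property fails. We prove that, for every connected $H$, there are a constant $\delta>0$ and a randomized polynomial-time algorithm that finds $\lfloor \mathsf{pack}_H(G)^{\delta}\rfloor$ such subgraphs. The same holds for every finite collection of connected graphs, and thus for packing non-planar subgraphs. To our knowledge, no guarantee of this form was known for any non-planar $H$.

## 1 Introduction

Let $\mathcal H$ be a finite non-empty collection of connected graphs. We write $\mathsf{pack}_{\mathcal H}(G)$ for the maximum size of a family of vertex-disjoint subgraphs of $G$, each with a minor in $\mathcal H$. The collection $\mathcal H$ is fixed, and $n$ is the number of vertices of the input graph.

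**Packings and coverings.** The theorem of Erdős and Pósa [7] bounds the number of vertices needed to meet all cycles by a function of the maximum number of disjoint cycles. Robertson and Seymour [17] showed that this duality extends to $H$ minors exactly when $H$ is planar. For non-planar $H$, there are graphs on a surface in which any two copies of $H$ intersect, although no small set meets all copies. The duality is restored if every vertex may be used twice, as proved by Liu [13]. Paul, Protopapas, Thilikos and Wiederrecht [16] determined the obstructions to the duality and gave a parameterized approximation algorithm for this half-integral relaxation.

**Approximation algorithms.** For planar $H$, Cames van Batenburg, Huynh, Joret and Raymond [1] gave a polynomial-time $O(\log \mathrm{OPT})$-approximation for packing $H$ minors. Their algorithm certifies its packing by a covering of comparable size. For non-planar $H$ there is no such certificate. The fractional relaxation does not provide one either, as its value can be arbitrarily large when $\mathrm{OPT}=1$.

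One can find $k$ disjoint $H$ minors in time $f(k)\cdot n^{O(1)}$ by minor testing [20, 12], but in polynomial time this yields only a slowly growing number of them. This leaves the question of whether, for non-planar $H$, a packing of size $\mathrm{OPT}^{\Omega(1)}$ can be found in polynomial time. The closest guarantee we know of for a problem without duality is due to Chuzhoy, Kim and Li [5], who route $\mathrm{OPT}^{\Omega(1)}/\mathrm{polylog}\,n$ node-disjoint paths in planar graphs.

**Our results.** We answer the question positively for all connected graphs $H$.

**Theorem 1.** *For every finite non-empty collection $\mathcal H$ of connected graphs there are a constant $c$ and a randomized algorithm with the following property. Given a graph $G$ and an integer $k\ge 2$ with $\mathsf{pack}_{\mathcal H}(G)\ge k^c$, it outputs with high probability $k$ disjoint subgraphs of $G$, each with a minor in $\mathcal H$. Its running time is $n^{O(1)}$, where the constants depend only on $\mathcal H$.*

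**Theorem 2.** *For every such $\mathcal H$ there are $\delta>0$ and a randomized polynomial-time $O(\mathrm{OPT}^{1-\delta})$-approximation algorithm for $\mathsf{pack}_{\mathcal H}$.*

The choice $\mathcal H=\{K_5,K_{3,3}\}$ gives the result for packing non-planar subgraphs.

**Our techniques.** We first use the polynomial structure theorem of Gorsky, Seweryn and Wiederrecht [9] to place the graph on a surface. We then cut along short curves. Each cut either reduces the genus or makes progress by separating two models.

In the resulting instance, a large packing contains many models that are assembled in the same planar way from a bounded number of local patterns. The algorithm does not recover these models. It collects $k$ copies of each pattern greedily and joins them by new paths.

Several ingredients adapt known ideas. Our patches and our routing lemma are polynomial, special-purpose versions of the distance and linkage theory on surfaces in [18, 19]. The removal of bumps in Lemma 5 is standard in planar routing [2, 5]. The use of the unique linkage theorem follows the combing technique of [8], and the slits in Lemma 7 follow [15]. The distinction between features that are spread over the surface and features confined to a few places also underlies [16].

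**Organization of the paper.** Section 2 gives the definitions and the cited results. Section 3 contains the reduction to a surface. Sections 4 and 5 develop patches and the routing lemma. Theorems 1 and 2 are proved in Section 6, and Section 7 lists open questions.

## 2 Preliminaries

### 2.1 Basic definitions

We assume that $2\le k\le n$ and that every member of $\mathcal H$ has an edge. Hidden constants may depend on $\mathcal H$, and *poly* denotes a quantity bounded by $k^{O(1)}$. Disjoint means vertex-disjoint.

**Models.** There is a finite set $\mathcal J$ of connected simple graphs such that a graph has a minor in $\mathcal H$ if and only if it contains a subdivision of a member of $\mathcal J$. Such a subdivision, with its branch vertices specified, is a *model*. We fix a bound $h$ on the numbers of vertices and edges of the members of $\mathcal J$, and we write $\mathsf{pack}$ for $\mathsf{pack}_{\mathcal H}$.

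**Surfaces.** We follow [14]. Let $\Gamma$ be a connected loopless multigraph, cellularly embedded in a surface $\Sigma$. Its *radial graph* $\Lambda$ has a vertex for each vertex and each face of $\Gamma$, and an edge for each corner. It is drawn in $\Sigma$, with one quadrangular face around each edge of $\Gamma$. All distances are measured in $\Lambda$.

**Almost-embeddings.** A graph is *$(g,p,w)$-almost-embeddable* if it is the union of a graph $G_0$, embedded in a surface of Euler genus at most $g$, and at most $p$ disjoint graphs, called *vortices*, attached as follows. The vortices are assigned disjoint closed discs whose interiors avoid $G_0$. A vortex meets $G_0$ exactly in the vertices $v_1,\dots,v_r$ on the boundary of its disc, listed in order and called *rim vertices*. The vortex is covered by bags $X_1,\dots,X_r$ of size at most $w+1$, where $v_i\in X_i$, each edge lies in a bag, and the bags containing any one vertex are cyclically consecutive.

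### 2.2 Known results

**Proposition 1** ([9, Section 17]). *There are a polynomial $w$ and a randomized algorithm that, given $G$ and $t$, runs in time $(t+n)^{O(1)}$ and outputs with high probability one of the following:*

- *a $K_t$ minor of $G$;*
- *a tree-decomposition of adhesion at most $w(t)$ and, for each torso, a set of at most $w(t)$ apex vertices and a $(w(t),w(t),w(t))$-almost-embedding of the rest of the torso.*

**Proposition 2** ([10, 6]). *Let $p,w\ge1$. Every $r$-vertex minor of a $(g,p,w)$-almost-embeddable graph has an independent set of size $\Omega\big(r/(w\sqrt{g+p})\big)$.*

Indeed, its clique minors have order $O(w\sqrt{g+p})$ by [10], and an $r$-vertex graph without a $K_{t+1}$ minor has an independent set of size at least $r/(2t)$ by [6].

**Proposition 3** ([20]). *For a fixed number of terminal pairs, disjoint paths joining them can be found in polynomial time if they exist.*

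By trying all images of the branch vertices, we can therefore find a subdivision of any fixed graph, also when some images are prescribed.

**Proposition 4** ([21]). *There is a function $u$ with the following property. Suppose that at most $h$ disjoint paths cover all vertices of a graph, and that no other system of disjoint paths joins the same pairs of ends. Then the graph has treewidth at most $u(h)$.*

In a graph with signed edges, an *odd $A$-path* is a path with distinct ends in $A$, no inner vertex in $A$, and an odd number of negative edges.

**Proposition 5** ([4, 3]). *For every $s\ge 1$, there are either $s$ disjoint odd $A$-paths or at most $2s-2$ vertices meeting all odd $A$-paths. A largest family of disjoint odd $A$-paths can be found in polynomial time.*

**Proposition 6** (see [11, 14]). *Consider a surface of Euler genus $g$ with $m$ boundary components. Any family of disjoint non-contractible simple closed curves splits into $O(g+m)$ classes of parallel curves. The same holds for disjoint simple arcs with ends on the boundary, none of which cuts off a disc.*

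In a class with at least two members, two of them bound an annulus (for closed curves) or a rectangular *band* (for arcs) that contains the others.

### 2.3 Charts

A *chart* of a graph $G$ consists of an embedded graph $\Gamma\subseteq\Sigma$ as above, some *marked* faces, and a *trace* $\mathrm{tr}(v)\subseteq V(\Gamma)$ for each $v\in V(G)$. The trace of a subgraph is the union of the traces of its vertices. A vertex of $\Gamma$ is *thick* if it or one of its neighbours lies on a marked face, and *thin* otherwise.

The chart has *order* $d$ if the Euler genus of $\Sigma$ plus the number of marked faces is at most $d$, and the following hold.

- **(C1)** Each non-empty $\mathrm{tr}(v)$ is connected. If $u$ and $v$ have non-empty traces and are joined by a path whose inner vertices (if any) have empty traces, then $\mathrm{tr}(u)\cup\mathrm{tr}(v)$ is connected.
- **(C2)** Every model has a non-empty trace. No vertex of $\Gamma$ lies in the traces of more than $d$ disjoint models.
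- **(C3)** For each thin $x$, the set $G_x=\{v: x\in \mathrm{tr}(v)\}$ is non-empty, its vertices have trace $\{x\}$, and their neighbours have non-empty traces. Either $|G_x|=1$, or $G_x$ has at most three outside neighbours, each adjacent to every component of $G[G_x]$. For every edge $xy$ of $\Gamma$ with thin ends, $G$ has an edge between $G_x$ and $G_y$.

If (C3) is omitted, the chart is *weak*. To *contract* $G_x$ is to contract one of its components to a vertex and delete the others. Doing so for all thin $x$ turns the corresponding part of $G$ into the thin part of $\Gamma$, up to parallel edges.

For $S\subseteq\Sigma$, let $G\langle S\rangle$ be the subgraph induced by the vertices with non-empty trace contained in $S$, together with all components of the empty-trace subgraph that are adjacent to them. Every model has a connected trace, and lies in $G\langle S\rangle$ if that trace lies in $S$. If $S$ and $S'$ are disjoint and no edge of $\Gamma$ joins them, then $G\langle S\rangle$ and $G\langle S'\rangle$ are disjoint.

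A cycle of $\Gamma$ or $\Lambda$ is *trivial* if it bounds a closed disc $\Delta$ such that $G\langle \mathrm{int}\,\Delta\rangle$ has no model. This can be tested in polynomial time.

For each $p\in V(\Gamma)$, fix a breadth-first search tree $T_p$ of $\Lambda$ rooted at $p$. A chart is *$\theta$-taut* if, for every $p$ and every edge of $\Lambda$ outside $T_p$ with both ends within distance $\theta$ of $p$, the fundamental cycle of that edge is trivial. Such a cycle has at most $2\theta$ edges and at most $\theta$ vertices of $\Gamma$.

## 3 The reduction

This section is devoted to the following lemma. It is important that $d$ does not depend on $\theta$.

**Lemma 1.** *There is $d=\mathrm{poly}$ such that, for every $\theta=\mathrm{poly}$, a randomized polynomial-time algorithm outputs with high probability either*

- *$k$ disjoint models of $G$, or*
- *a list of subgraphs of $G$ with $\theta$-taut charts of order $d$, such that the largest packing number in the list (zero if it is empty) is at least $\mathsf{pack}(G)/\mathrm{poly}-\mathrm{poly}$.*

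Let $\Gamma'$ be a component of a graph obtained from $\Gamma$ by deleting vertices. The *restriction* to $\Gamma'$ is the following chart of $G\langle V(\Gamma')\rangle$. Replace each region of $\Sigma\setminus\Gamma'$ by one disc for each of its boundary walks, and mark these discs if the region contained a marked face.

Replacing a region with $j$ boundary walks lowers the Euler genus by at least $2(j-1)$, so the order does not grow. Thick vertices stay thick. Hence restriction preserves both charts and weak charts. The Euler genus drops unless all regions are discs.

**Lemma 2 (Cutting).** *Suppose that a polynomial-time rule lists, for each (weak) chart, some cycles of $\Gamma$ or $\Lambda$, each with at most $\ell$ vertices of $\Gamma$. Given a (weak) chart of $G$ of order $d$, one can find in polynomial time either $k$ disjoint models, or fewer than $k$ restrictions in which all listed cycles are trivial and whose packing numbers sum to at least $\mathsf{pack}(G)-k(d+k+1)\ell d$.*

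*Proof.* We may assume that $G$ has a model. If a listed cycle $\gamma$ is not trivial, delete its vertices from $\Gamma$. Recurse on the restrictions to those components whose graphs contain a model.

The leaves of the recursion tree correspond to disjoint graphs that contain models, so we are done if there are ever $k$ leaves. If a node has exactly one child $\Gamma'$, the Euler genus drops. Otherwise $\gamma$ would lie in a disc region of $\Sigma\setminus\Gamma'$ and would bound a disc there. A model inside that disc would give a second child, so $\gamma$ would be trivial.

The tree therefore has at most $k(d+k+1)$ nodes. By (C2), each cut destroys at most $\ell d$ members of a packing. ∎

*Proof of Lemma 1.* Apply Proposition 1 with $t=kh$, and put $w=w(t)$ and $d=2w+3$. A $K_t$ minor gives $k$ disjoint models, so assume that we obtain a tree-decomposition, and root it. Whenever we split an instance below, we keep only the parts that contain a model, and we stop if there are $k$ of them. We also discard instances that are seen to have packing number $O(d)$.

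*Step 1: one torso.* Choose a lowest node such that the remaining vertices occurring only in bags of its subtree induce a graph with a model. Record this graph, delete it together with the adhesion set to the parent, and repeat until no model remains. If fewer than $k$ graphs are recorded, they contain all but $kw$ members of any packing.

Take a recorded graph, delete the apices of its node, and call the result $G$ again. Each component of $G$ outside the bag of that node has no model, and its neighbourhood is a clique of the torso.

*Step 2: a weak chart.* Take the embedded part $G_0$ of the torso and join consecutive rim vertices along each vortex disc. Call the vertices of $G_0$ outside the vortices *ordinary*, and remove those that are not in $G$. Mark the faces containing the vortex discs.

An ordinary vertex is its own trace. A vortex vertex $v$ has trace $\{v_i:v\in X_i\}$, and all other traces are empty. Passing to the components, as in the definition of a restriction, gives weak charts of order $d$. From now on, rim vertices always lie on marked faces.

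*Step 3: a chart.* Apply Lemma 2 to the triangles on ordinary vertices. Afterwards each of them bounds a disc whose interior holds no model. Two such discs are nested or have disjoint interiors, unless they cover $\Sigma$, in which case the packing number is at most $6d$.

Delete the vertices of $\Gamma$ inside the maximal discs, and make the traces lying there empty. No vortex trace crosses an ordinary triangle, so each new empty-trace component has no model and has its neighbours on one triangle. Now every ordinary triangle is facial. In particular there is no ordinary $K_4$, unless $\Gamma=K_4$ and the instance can be discarded.

Consider each set $S$ of ordinary vertices that is the neighbourhood of an empty-trace component. It is a clique of $\Gamma$ with at most three vertices. Draw a new vertex $x_S$ adjacent to $S$, inside the facial triangle, beside the edge, or beside the vertex. Give trace $\{x_S\}$ to all empty-trace components with neighbourhood $S$. A model meeting them meets $S$, so (C2) persists.

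Every remaining empty-trace component has a vortex vertex as a neighbour. Its ordinary neighbours are therefore adjacent to a rim vertex. Delete each edge between ordinary vertices that is not an edge of $G$, unless both ends are adjacent to rim vertices. This preserves (C1). A thin vertex is either some $x_S$ or an ordinary vertex with no rim neighbour, so (C3) holds. Pass to the components once more.

*Step 4: tautness.* Apply Lemma 2 to the fundamental cycles in the definition of tautness, with $\ell=\theta$.

We have used a constant number of operations, each losing a factor of at most $k$ and an additive term poly. ∎

## 4 Patches

In this section and the next, fix a $\theta$-taut chart of order $d$. Put $\kappa=2\theta^2d$, and let $\mathcal M$ be a family of more than $10\kappa$ disjoint models. This family is used only in the analysis. A model *meets* a subset of $\Sigma$ if its trace does.

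Each fundamental cycle in the definition of tautness bounds a closed disc that meets at most $\theta d$ members of $\mathcal M$. This *fundamental disc* is unique, because $\mathcal M$ is large.

We shall use a constant $L$ and two parameters $R,W=\mathrm{poly}$, with $R\ge4$ and $W>L$. They are fixed in Section 6. All radii used after Lemma 3 are bounded by a polynomial in $k,d,R,W$ that does not involve $\theta$. We choose $\theta$ last, so that $R$ and all these radii are at most $\theta/40$.

**Lemma 3.** *For $p\in V(\Gamma)$ and $1\le j\le\theta/2$, one can compute a closed disc $D(p,j)$, bounded by a cycle $C(p,j)$ of $\Gamma$, with the following properties. All radii in them are assumed to be at most $\theta/2$.*

*(a) The disc contains all vertices of $\Lambda$ within distance $2j$ of $p$. The vertices of $C(p,j)$ are at distance exactly $2j$, and each of its edges borders a face inside the disc at distance $2j-1$.*

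*(b) If $\mathrm{dist}(p,q)+2j\le 2i$, then $D(q,j)\subseteq D(p,i)$. If the inequality is strict, then $D(q,j)$ lies in the interior.*

*(c) If $D(p,i)$ and $D(q,j)$ intersect, then they are nested or $\mathrm{dist}(p,q)\le 2i+2j$. In both cases some $D(o,i+j)$ contains them.*

*(d) Let $Z$ be a closed walk of $\Lambda$ of length at most $\theta/4$ in $D(p,j)$, where $j\le\theta/4$. Then $Z$, together with the points it encloses in that disc, meets at most $\kappa$ members of $\mathcal M$.*

*Proof.* Let $B$ be the subgraph of $\Lambda$ induced by the ball of radius $2j$ around $p$. Let $F$ be the union of $B$ and the fundamental discs of its non-tree edges. Two fundamental cycles share at most a tree path and are separating, so they do not cross. Their discs do not cover $\Sigma$, so they are nested or have disjoint interiors. Contracting the tree thus turns $F$ into a wedge of discs. It follows that $F$ has a disc neighbourhood and that $\Phi=\Sigma\setminus F$ is a single face of $B$.

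This face is not a quadrangle of $\Lambda$. Otherwise four fundamental discs and the corners of the quadrangle would meet all of $\mathcal M$.

Consider an edge $\varphi x$ on the boundary of $\Phi$, where $\varphi$ is a face of $\Gamma$. Let $\varphi x\varphi' y$ be the adjacent quadrangle in $\Phi$. By parity $y\in B$, and hence $\varphi'\notin B$. So $x$ and $y$ are at distance $2j$ from $p$, and $\varphi$ is at distance $2j-1$. The boundary of $\Phi$ is therefore a concatenation of such paths $x\varphi y$.

No vertex at distance $2j$ repeats on this boundary, since it is not a cut vertex of $B$. The edges $xy$ thus form a cycle $C(p,j)$, possibly of length two. It bounds the disc $D(p,j)$ obtained by adding the triangles $x\varphi y$ to $F$. This proves (a).

The inside of a cycle of $B$ is the sum modulo 2 of the fundamental discs of its non-tree edges. If the cycle has length at most $2\theta$, its inside therefore meets at most $\kappa$ members of $\mathcal M$. Under the hypothesis of (b), the ball around $q$ lies in the ball around $p$. So the fundamental discs used for $D(q,j)$ are the insides of their cycles in $D(p,i)$. The added triangles lie there too, as they lie in faces of $\Gamma$ whose centres do. If the inequality is strict, the two boundaries are disjoint by (a). This proves (b).

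For (c), suppose first that the two balls are disjoint. If one lies in a fundamental disc of the other, then so do its own fundamental discs, and $D(p,i)$ and $D(q,j)$ are nested. Otherwise each ball lies in the face $\Phi$ of the other, and the two discs are disjoint. If the balls intersect, take $o$ on a shortest $p$–$q$ path, within distance $2j$ of $p$ and $2i$ of $q$, and apply (b).

For (d), take a vertex $q$ of $\Gamma$ on $Z$. By (c), one disc contains both $D(p,j)$ and $D(q,\lceil\theta/16\rceil)$. Every enclosed point lies inside a cycle of $Z$, and hence in the fundamental disc, with respect to $T_q$, of an edge of $Z$. These discs and $Z$ meet at most $\theta^2d/4+\theta d\le\kappa$ members. ∎

We call $D=D(p,j)$ a *patch* of *radius* $j$. We write $D_i=D(p,j+i)$, and $C_i$ for the boundary of $D_i$. The *extension* of $D$ is $D_W$, and a family of patches is *separated* if their extensions are disjoint. We give each extension an orientation, induced by a fixed orientation of $\Sigma$ if $\Sigma$ is orientable.

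Two operations will be used repeatedly.

**Merging.** Any $m$ patches of total radius $r$ can be covered by a separated family of at most $m$ patches of total radius at most $r+2mW$. To do this, repeatedly replace two patches with intersecting extensions by a patch containing both extensions, using (c). Each given patch ends up inside one member of the family, and each member contains a given patch. Working without extensions gives a cover by disjoint patches of total radius at most $r$.

**Enlarging.** For a patch $P$ of radius $i$ and an integer $\rho\ge1$, there is a patch $P[\rho]$ of radius at most $i+3\rho$ that contains $P$ and every patch of radius at most $\rho$ intersecting $P$. Among $P$ and the patches of radius at most $\rho$ containing it, take an inclusion-maximal one and increase its radius by $2\rho$. The claim follows from (b) and (c).

A patch or a cycle is *heavy* if it does not lie in the interior of a patch of radius at most $R$. One-sided cycles are heavy. So are the patches that contain a heavy patch and, by (c), their boundaries. For $x\in V(\Gamma)$, let $A(x)$ be inclusion-maximal among the patches of radius at most $R$ that contain $D(x,4)$. It is heavy.

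**Lemma 4.** *If $Y\subseteq V(\Gamma)$ and $|Y|\le R$, then any two heavy cycles are joined by a path in $\Gamma-Y$.*

*Proof.* Cover the patches $D(y,1)$, $y\in Y$, by disjoint patches of total radius at most $R$. Each heavy cycle has a vertex outside their interiors. Join two such vertices in $\Gamma$, and reroute around each patch along its boundary. ∎

Fix a patch $D$ and $0\le a<W$. A set $X\subseteq V(C_a)$ is *free* if there are $|X|$ disjoint paths from $X$ to $C_W$ in the annulus between $C_a$ and $C_W$. The free sets are the independent sets of a matroid (a gammoid), and they can be recognized by a flow computation. Such a path is a *spoke* if it meets each $C_i$, $a\le i\le W$, in a single subpath.

**Lemma 5.** *Given a free set, one can find disjoint spokes starting at its vertices in polynomial time. If $D$ is heavy, the matroid of free sets has rank at least $R$.*

*Proof.* The second claim follows from Lemma 4 and Menger's theorem. For the first, take disjoint paths that stop on reaching $C_W$. A *bump* at level $i$ is a subpath with two distinct ends on $C_i$ and no other vertex or edge on it. It is *inner* or *outer* according to its side of $C_i$.

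By Lemma 3(a), for $i>a$ each edge of $C_i$ borders a face inside $D_i$ that touches $C_{i-1}$. An inner bump at level $i$ must therefore meet $C_{i-1}$. Its path then has an outer bump at level $i-1$.

If bumps exist, take an outer bump at the lowest possible level $i$. There is no inner bump at that level. Together with an arc of $C_i$, the bump bounds a disc outside $D_i$, and we choose it so that this disc is minimal. No other path meets the arc. Indeed, such a path could not leave the arc along $C_i$, and leaving on either side would create an inner bump or a smaller outer bump.

Reroute along the arc and shorten the resulting walk to a path. This decreases the number of edges used outside the cycles $C_i$. When no bump remains, the paths are spokes. ∎

The *tether* of a vertex of $C_i$ is its path to the centre $p$ in $T_p$. It meets each smaller cycle $C_{i'}$ in exactly one vertex. For distinct $x,y\in V(C_L)$, delete their tethers from $D_L$. The component containing the open arc of $C_L$ from $x$ to $y$ is the *sector* from $x$ to $y$.

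The *slice* of an edge of $C_L$ is its sector together with the two tethers. The tethers form a plane tree, so the slices containing a given point of $D_L$ correspond to a non-empty cyclic interval of edges. Each slice meets at most $\kappa$ members of $\mathcal M$. This follows from Lemma 3(d), applied to the two tethers joined through the face on the inner side of the edge.

**Lemma 6.** *If a subpath $I$ of $C_a$ meets more than $\kappa$ members of $\mathcal M$, then it contains a free set of size $R$.*

*Proof.* Suppose not. By the planar form of Menger's theorem, a curve in the annulus separates $I$ from $C_W$ and meets $\Gamma$ only in fewer than $R$ vertices. This curve is closed or has both ends on $C_a$. In the latter case, close it by two tethers. We obtain a closed walk of $\Lambda$ in $D_W$, of length at most $\theta/4$, that contains or encloses every vertex of $I$. This contradicts Lemma 3(d). ∎

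## 5 Routing between patches

Let $\mathcal D$ be a separated family of heavy patches whose interiors contain all thick vertices, and let $a\le L$. For each $D\in\mathcal D$, let a free set of *terminals* on its cycle $C_a$ be given.

A *wiring* is a plane multigraph $Q$, with loops allowed, that has one vertex for each $D\in\mathcal D$. The edge-ends at this vertex are identified with the terminals of $D$, and their rotation is the positive cyclic order on $C_a$. We allow two relaxations.

- One patch may be represented by two vertices joined by a *dummy edge*. Its terminals are then split into two intervals. The rotation at each of the two vertices is the dummy edge followed by one interval in positive order.
- If $\Sigma$ is non-orientable, any vertex may have the reverse of its prescribed rotation.

**Lemma 7 (Routing).** *There is $N=(m+e+d)^{O(1)}$ such that the following holds whenever $R\ge N$ and $W\ge L+5N^2$. Given a wiring with $|\mathcal D|\le m$ and at most $e$ non-dummy edges, one can find in polynomial time disjoint paths in $\Gamma$ that join the two terminals of every non-dummy edge and avoid the interiors of all $D_a$, $D\in\mathcal D$.*

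*Proof.* Let $s\ge 2e$ be a sufficiently large polynomial in $m+e+d$, and put $N=2(m+1)s+1$.

*Step 1: a hub and grids.* Take the patches $D_W[R+W]$, $D\in\mathcal D$, increase their radii by one, and cover them by disjoint patches. Let $x$ lie on the boundary of one of these. The extension of $A(x)$ avoids every $D_W$, as it would otherwise lie in $D_W[R+W]$. Add $A(x)$ to the family and call it the *hub*.

In each patch, extend the terminals to a free set of size $N$ and take spokes by Lemma 5. Put $W'=W-N$. The spokes and the cycles $C_a,\dots,C_{W'}$ form a cylindrical grid minor with $N$ columns and at least $4N^2$ rings. The last vertex of a spoke on $C_{W'}$ is a *socket*. The $N$ cycles $C_{W'+1},\dots,C_W$ are the *buffer cycles*.

Let $\Gamma^\circ$ be obtained by deleting all $D_{W'}$ and then restoring each socket with the next edge of its spoke. We claim the following.

> $(\ast)$ If $|Y|<N$, then one component of $\Gamma^\circ-Y$ contains a socket of every patch and a vertex of every heavy cycle that avoids all extensions.

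In each patch, choose a buffer cycle and a spoke that avoid $Y$. Lemma 4 connects the chosen cycles to each other and to any heavy cycle in $\Gamma-Y$. These connections can be rerouted along the chosen cycles so as to avoid their insides. The spokes then lead to sockets, which proves $(\ast)$.

*Step 2: bands.* By $(\ast)$ and Menger's theorem, $\Gamma^\circ$ has a system of disjoint paths to sockets of the hub, with $s$ paths starting at sockets of each other patch. Call these paths *links*.

Suppose that $\Sigma$ is non-orientable. Sign the edges by an embedding scheme in which the extension of the hub has only positive edges, and let $A$ be the set of sockets of the hub. We show that no set $Y$ with $|Y|\le N-3$ meets all odd $A$-paths of $\Gamma^\circ$.

Cover all $D_{W+1}$ and all $D(y,1)$, $y\in Y$, by disjoint patches. Rerouting a one-sided closed walk around them yields a one-sided cycle $Z$ that avoids $Y$ and all extensions. By $(\ast)$, no single vertex separates $A$ from $Z$ in $\Gamma^\circ-Y$. Hence there are two disjoint $A$–$Z$ paths there, and one of the two arcs of $Z$ completes them to an odd $A$-path.

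Proposition 5 now gives $(m+1)s$ disjoint odd $A$-paths. Suppose that one of them meets a link, although neither of its ends is the end of a link. Follow it from one end to the first link it meets, and reroute that link along this segment. This decreases the number of link edges outside the odd paths. After repeating this, at most $ms$ odd paths meet links, and we keep $s$ that do not.

Apply Proposition 6 in the surface obtained by removing the interiors of all $D_{W'}$. For each patch other than the hub, keep $\Omega(s/(d+m))$ parallel links. In the non-orientable case, also keep that many parallel odd paths. The parallel classes are found by cutting along the paths.

The resulting bands are disjoint, because an arc inside a band either cuts off a disc or is parallel to its sides. The band of odd paths is *twisted*: its paths appear in the same order at both of its ends, as we go around the hub.

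*Step 3: correcting the rotations.* The discs $D_{W'}$ and the bands of links together form a disc. Orient it, using the orientation of $\Sigma$ if there is one. A vertex of $Q$ is *wrong* if its rotation disagrees with the order of its terminals in this orientation. Wrong vertices occur only if $\Sigma$ is non-orientable.

If there are wrong vertices, subdivide the non-dummy edges twice and draw $Q$ with straight lines. Take a polygonal tree of polynomial size through the wrong vertices that avoids all other vertices. Choose it to contain the dummy edge if both of its ends are wrong, and to avoid the interior of that edge otherwise. The boundary $\gamma$ of a thin neighbourhood of the tree crosses the dummy edge at most once. Use this crossing, if present, as the base point of $\gamma$, and otherwise use any point off the drawing.

Number the other crossings $1,\dots,r$ along $\gamma$ from the base point, and cut the edges there. Reflect the inside of $\gamma$, fixing the base point. Join the outer loose ends to a new vertex $z$ and the inner ones to a new vertex $z'$, and add the edge $zz'$. This can be done without crossings in a strip along $\gamma$ that avoids the base point. Because of the reflection, the rotations at both $z$ and $z'$ read $zz',1,\dots,r$ in the same sense. The vertices $z$ and $z'$ will represent the two ends of the twisted band.

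No original vertex is wrong any longer. Contract the dummy edge, if there is one. Call the resulting plane graph $Q'$. It has size $(m+e)^{O(1)}$.

*Step 4: slits.* Draw a subdivision of $Q'$ with straight lines inside a rectangle. If $zz'$ exists, draw it vertically and to the right of everything else, and then erase it. This is possible by triangulating and making a face at $zz'$ the outer face. Let the other vertices have distinct horizontal coordinates.

From each vertex representing a patch or an end of the twisted band, draw a *slit* to the right side of the rectangle. The slits must be disjoint and arrive in the cyclic order in which the bands meet the hub. To construct them, sweep from left to right. At each vertex where a new slit starts, let the existing slits pass above or below it as the prescribed order requires.

Each slit has $O(m)$ segments, so the slits cross the edges $(m+e)^{O(1)}$ times in total. The slits of $z$ and $z'$ cross no edge.

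Cut the rectangle along the slits and identify the resulting disc with the hub. The pieces of the edges form a non-crossing matching on its boundary. The slit of a patch contributes a boundary interval
$$\lambda_1,\dots,\lambda_j,\ \tau_1,\dots,\tau_q,\ \lambda'_j,\dots,\lambda'_1 .$$
Here the $\tau_i$ are the edge-ends at its vertex, and $\lambda_i,\lambda_i'$ are the two sides of a crossing. Assign these points, in order, to links of the corresponding band. Assign the ends at $z$ and $z'$ to $r$ paths of the twisted band. There are enough paths by the choice of $s$.

*Step 5: the paths.* Route the non-crossing matching in the grid of the hub, using one ring per nesting level. The twisted band joins end $i$ at $z$ to end $i$ at $z'$.

In the grid of every other patch, join $\lambda_i$ to $\lambda_i'$ on the $i$-th ring from the outside, along the side away from the $\tau$'s. Continue the paths of the $\tau$'s inwards past these rings. They have the same cyclic order as their terminals. They can therefore be moved to the correct columns by at most $2N^2$ shifts of one path by one column, using one ring per shift.

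Concatenating all these pieces gives the required paths. ∎

## 6 From large packings to approximation

We now fix the parameters. With $u$ as in Proposition 4, put
$$f=u(h)+2,\qquad L=\big((h+2)f+1\big)(f+1),\qquad t=k(2kf+1).$$
Take $d$ from Lemma 1, and take $N$ from Lemma 7 for $m=d+h+kh$ and $e=k(h+2)f$. Put
$$R=\max\{N,\,2t(3f+4)\},\qquad W=L+5N^2,\qquad \rho=h(R+2W)+W .$$
Finally, choose $\theta=\mathrm{poly}$ as described in Section 4.

### 6.1 A lemma on repeated patterns

**Holes.** Choose a vertex $x$ on each marked face, and merge the patches $A(x)$ into a separated family. An *update* of a family, with a heavy patch $P$ of radius at most $\rho$, replaces it by the separated family obtained by merging $P[\rho][\rho]$ and the patches $D_W[\rho]$ for its members $D$.

A family is *admissible* if it arises from the initial one by at most $h$ updates. Its members are called *holes*. There are at most $d+h$ holes, they are heavy, and their interiors contain all thick vertices and their neighbours. Breaking ties in a fixed way, we can list the admissible families in polynomial time.

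**Patterns.** A *pattern* is a graph with an ordered list of fewer than $f$ vertices of degree one, its *legs*, and at most $h$ other vertices. Let $\pi$ be a pattern with $q$ legs, let $S$ be $D_L$ or a sector of $D_L$, and let $a\le L$. A *realization* of $\pi$ in $S$ at level $a$ consists of:

- thin *terminals* $x_1,\dots,x_q\in C_a\cap S$, in positive order (cyclic for $D_L$, linear for a sector); and
- a subdivision of $\pi$, with its legs at $x_1,\dots,x_q$, in the graph obtained from $G\langle (S\cap\mathrm{int}\,D_a)\cup\{x_1,\dots,x_q\}\rangle$ by contracting the sets $G_{x_i}$.

By Proposition 3, all possible lists of terminals, with a realization for each, can be computed in polynomial time.

**Blueprints.** A *blueprint* consists of a level $a\le L$, a plane multigraph $Q_0$ with at most $h+2$ vertices, and a pattern $\pi_z$ for each vertex $z$, subject to the following conditions.

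- The legs of $\pi_z$ are the edge-ends at $z$, in the order of the rotation. If $\Sigma$ is non-orientable, the reverse order is also allowed.
- Joining the legs along the edges of $Q_0$ gives a subdivision of a member of $\mathcal J$.
- At most two vertices are *hole vertices*, and each is assigned a hole. They lie on the outer face, which contains the corner between their last and first legs.

For a given admissible family, the number of blueprints is poly.

**Lemma 8.** *There is $\mu=\mathrm{poly}$ such that, if $G$ has a $\theta$-taut chart of order $d$ and $\mathsf{pack}(G)\ge\mu$, then some admissible family and some blueprint satisfy the following. All realizations are at the level of the blueprint.*

*(i) Let $z_1$, or $z_1,z_2$ in a suitable order, be the vertices assigned to a hole. Around this hole there are, in order, $t$ sectors with realizations of $\pi_{z_1}$, followed by $t$ sectors with realizations of $\pi_{z_2}$ if $z_2$ exists. The sectors are disjoint, and the set of all their terminals is free.*

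*(ii) For every other vertex $z$ there are $kh$ heavy patches $D$, each with a realization of $\pi_z$ in $D_L$ whose terminals form a free set. Their extensions have radius at most $\rho$ and avoid the extensions of the holes. No patch of radius at most $\rho$ intersects two of these extensions.*

*Proof.* Let $\mathcal M$ be a maximum packing. Let $n_1\ge d$ be a sufficiently large polynomial, and take $\mu>\max\{10\kappa,\,4n_1(4hn_1)^h\}$.

*Step 1: choosing the holes.* Given an admissible family, call a branch vertex *loose* if its trace is a thin vertex $x$ and $A(x)$ is not contained in a hole. For $M\in\mathcal M$, merge the patches $A(x)$ of its loose branch vertices into a separated family, the *petals* of $M$. There are at most $h$ petals. They are heavy, and their extensions have radius at most $\rho$. Two models *conflict* if some patch of radius at most $\rho$ intersects the extension of a petal of each.

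We find an admissible family and $n_1$ pairwise non-conflicting members whose petals have extensions disjoint from those of the holes. Start with the initial family, and with $\mathcal M$ as the pool of candidates. Repeat the following round.

- If at least half of the pool has a petal whose extension intersects the extension of a hole, keep these members and perform any update.
- Otherwise, take a maximal non-conflicting subfamily of the remaining members. If it has at least $n_1$ members, stop. If not, a fraction of at least $1/(4hn_1)$ of the pool conflicts with it through one and the same petal $P$. Keep these members and update with $P_W$.

After either update, each kept member has a former petal inside a hole. As the holes only grow, its number of loose vertices decreases. So the process stops after at most $h$ updates, and the pool has at least $4n_1$ members throughout.

*Step 2: making the models disjoint on the surface.* The holes and the petals of the $n_1$ members form a separated family. The *footprint* of a member $M$ consists of:

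- its trace outside the interiors of the patches $D_L$ of this family;
- the ends of all edges whose slices $M$ meets; and
- the cycles $C_L$ of its own petals.

The footprint is connected in the part of $\Gamma$ outside those interiors, since the slices containing a point form an interval.

A vertex $x$ outside the interiors lies in at most one of the $n_1$ traces. This is clear if $|G_x|=1$. Otherwise $G_x$ contains no branch vertex, so each model entering it uses two of its at most three neighbours. Thus footprints intersect only on the cycles $C_L$, where each vertex lies in at most $2\kappa+1$ of them.

Add $2\kappa+1$ copies of each vertex of these cycles. For each edge of these cycles, turn its ends and their copies into a clique. This produces $O(n_1)$ vortices of width $O(\kappa)$. Give each footprint the original vertices of its trace and a private copy of each of its cycle vertices. These sets are disjoint and connected, so the intersection graph of the footprints is a minor of an almost-embeddable graph. By Proposition 2, $\Omega(\sqrt{n_1}/\kappa)$ members have disjoint footprints. Keep only these members and their petals.

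Let $\Sigma'$ be $\Sigma$ minus the interiors of the patches $D_L$ of the holes. Let $X(M)\subseteq \Sigma'$ be the union of:

- the part in $\Sigma'$ of the subgraph induced by the trace of $M$;
- the patches $D_L$ of its petals; and
- the boundary edges of $\Sigma'$ whose slices $M$ meets.

By the preceding arguments, the sets $X(M)$ are connected and pairwise disjoint.

*Step 3: making the models planar.* By discarding at most $d+h$ members, ensure that no boundary component of $\Sigma'$ is touched by exactly one $X(M)$. A *run* of $M$ is a maximal boundary path that has its ends in $X(M)$ and avoids all other sets $X(M')$.

Draw a bipartite multigraph in $\Sigma$ between the holes and the members that have runs, with one edge per run. Consecutive runs belong to different members, so this multigraph has no disc face of length two. By Euler's formula, the number of runs is at most twice the number of members with runs, plus $O(d+h)$. Hence the members with at least three runs outnumber those with exactly one run by at most $O(d+h)$. Keep the members with at most two runs. They are at least half of the members, less $O(d+h)$.

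Add the runs to the sets $X(M)$. In each $X(M)$ that contains a non-contractible simple closed curve of $\Sigma'$, choose one. Discard the outermost members of each parallel class, which costs $O(d+h)$ members by Proposition 6.

A remaining member with such a curve is confined to the interior of an annulus, and has no runs. For every other member, $X(M)$ lies in a disc that meets the boundary of $\Sigma'$ only along its runs.

The *sites* of $M$ are the patches $D_L$ of its petals and the sectors of its runs. There are at most $h+2$ of them. The model avoids the tether of each end of a run, since otherwise it would meet both slices there and the run would be longer. So the part of its trace in the patch $D_L$ of a hole lies in its sectors.

Attaching these sectors along the runs shows that $X(M)$ and the sites lie in an annulus or in a disc. In the second case, the sides of the sectors lie on the boundary of the disc. We orient this planar surface as $\Sigma$ whenever $\Sigma$ is orientable.

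*Step 4: bounding the number of connections.* Fix a remaining member $M$. Contract $G_x$ for all $x$ outside the interiors of the holes and of the petals of $M$. Such a set neither contains a branch vertex of $M$ nor is adjacent to one. So at most one path of $M$ enters it, and $M$ survives after shortening its paths. Outside those interiors we now regard $M$ as a subgraph of $\Gamma$.

Let $B$ be the union of the paths and cycles $C_i\cap S$, over all sites $S$ and $1\le i\le f$. Reroute the paths of $M$ within $M\cup B$, keeping their ends, to obtain a model $M'$ with as few edges outside $B$ as possible.

An *excursion* is a path of $M'$ that has its ends on cycles $C_0$ and otherwise runs outside the holes and petals. Follow an excursion from one end until it finishes or reaches $C_L$. The *height* of that end is the largest $i$ for which $C_i$ is met.

We claim that each site has fewer than $f$ ends of height greater than $f$. Split each branch vertex into one copy per incident path, so that $M'$ becomes a system of at most $h$ disjoint paths. In $M'\cup B$, delete the components of $B$ that avoid $M'$. Contract the edges common to $M'$ and $B$, and contract each remaining vertex of $B-M'$ along $B$ into a vertex of $M'$.

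The contracted paths cover the resulting graph. Any system of disjoint paths with the same ends in that graph lifts to $M'\cup B$. By minimality, it uses every edge of the contracted paths, so it equals them. By Proposition 4, the contracted graph has treewidth at most $f-2$.

If the claim failed at a site $S$, there would be $f$ segments of $M'$ from $C_0$ to $C_{f+1}$ with disjoint interiors. Each meets every $C_i\cap S$ with $1\le i\le f$. After the contraction, these interiors are still disjoint, and so are the $f$ sets $C_i\cap S$. Unions of one set of each kind form a bramble of order at least $f$. The treewidth is then at least $f-1$, a contradiction.

Fewer than $(h+2)f$ ends thus have height greater than $f$. By the choice of $L$, there is $b>f$ such that $a=b+f+1\le L$ and no height lies in $[b,a-1]$. An excursion is now either *short*, staying in the interior of some $D_b$, or *long*, with both ends of height at least $a$.

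The *core* of a site $S$ consists of the part of $M'$ belonging to $S\cap D_0$, its short excursions, and the initial segments of its long excursions up to their first vertices on $C_b$. Declare these vertices to be legs, and suppress the non-branch vertices of degree two. The result is a pattern.

In the planar surface of Step 3, contract each $S\cap D_0$ to a vertex and take the long excursions as edges. A site without legs becomes an isolated vertex. This gives a blueprint of level $a$, whose hole vertices come from the sectors.

Since $n_1$ is large enough, at least $2t(\kappa+1)+kh$ members have the same blueprint. Keep these.

*Step 5: making the terminals free.* Consider a core with $q$ legs. Let $S$ be its site or, for a hole vertex, any sector containing its site. We use the following claim.

> $(\ast\ast)$ If $q$ disjoint spokes starting on $C_b$ stay in $S$ until they reach $C_a$, then the pattern has a realization in $S$ whose terminals are the first vertices of these spokes on $C_a$.

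Work in the part of $\Gamma$ in $S\cap(D_{a-1}\setminus D_0)$, with the vertices of the core other than its legs removed. This graph contains three families, each consisting of disjoint sets:

- the $q$ continuations of the legs along their excursions, up to $C_{a-1}$;
- the $f$ paths or cycles $C_i\cap S$ with $b<i<a$;
- the $q$ segments of the spokes from $C_{b+1}$ to their last vertices on $C_{a-1}$.

A set of fewer than $q$ vertices misses one member of each family, and the union of these three members is connected. By Menger's theorem, the legs can be joined disjointly to the last vertices of the spokes on $C_{a-1}$. Continue along the spokes to $C_a$.

The extended legs run from $C_0$ to $C_a$ inside $S$ without crossing, so their order is preserved. Undoing the contractions, except at the terminals, proves $(\ast\ast)$.

For a petal, Lemma 5 supplies the spokes, and their remaining parts show that the terminals are free. Together with Step 1, this proves (ii).

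For (i), list the sectors of the kept members around the hole. If two vertices are assigned to it, take the shortest initial part of the list that contains half of the sectors of one of them, and call that vertex $z_1$. The rest of the list contains at least half of the sectors of $z_2$. Use the initial part for $z_1$ and the rest for $z_2$.

For each assigned vertex, form $t$ groups of $\kappa+1$ consecutive sectors of that vertex. For each group, let $S$ be the sector that spans it. If the pattern has no legs, $S$ already has a realization. Otherwise $C_b\cap S$ meets more than $\kappa$ members of $\mathcal M$, since the rerouting in Step 4 added no vertex of $C_b$. By Lemma 6, it contains a free set of size $R$.

By the matroid exchange property and $R\ge 2t(3f+4)$, we can choose $3f+4$ vertices from each of these sets so that their union is free. Take spokes from all of them. The two tethers bounding $S$ have at most $2(f+2)$ vertices of $\Gamma$ between $C_b$ and $C_a$. So at least $f$ of the spokes starting in $S$ stay in $S$ until they reach $C_a$.

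Apply $(\ast\ast)$ to one core in each group. The remaining parts of the spokes show that the set of all terminals is free. ∎

### 6.2 The approximation algorithm

*Proof of Theorem 1.* Run the algorithm of Lemma 1, and assume that it returns a list of charts. If $c$ is large enough, one of the listed graphs has packing number at least $\mu$.

For each chart, try every admissible family, every blueprint, every order of its hole vertices, and every starting vertex on $C_L$ for each of the at most two holes involved. A trial consists of the following steps, and it is abandoned if any construction fails.

1. For each hole involved, choose $k$ realizations for its first assigned vertex, and then $k$ for the second if there is one. To choose the next realization from the current vertex $x\in V(C_L)$, find the nearest $y$ in the positive direction with the following property: the sector from $x$ to $y$ has a realization whose terminals, together with those already chosen at this hole, form a free set. Take this realization and continue from $y$, never passing the starting vertex.

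2. For each other vertex $z$ of the blueprint, greedily choose $k$ heavy patches whose extensions have radius at most $\rho$ and that have realizations of $\pi_z$ with free terminals. Keep the family of all holes and chosen patches separated.

3. Take $k$ copies of $Q_0$ side by side, and identify the copies of each hole vertex. If both hole vertices have the same hole, join them by a dummy edge in the outer face. Add an isolated vertex for each unused hole. Apply Lemma 7.

There are polynomially many trials, and each takes polynomial time. We show that the trial given by Lemma 8 succeeds, when each sweep starts at the beginning of the first sector in (i).

In Step 1, the set $X$ of terminals chosen at a hole always has fewer than $2kf$ elements. Consider the next $2kf+1$ sectors from Lemma 8(i) for the required pattern. Their terminals form a free set. By the exchange property, all but at most $|X|$ of them can be added to $X$ while keeping it free. So one of these realizations is a valid choice. Each greedy choice therefore advances over at most $2kf+1$ sectors for that pattern, and $t=k(2kf+1)$ sectors suffice.

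In Step 2, at most $kh$ patches are chosen in total. The extension of each excludes at most one of the $kh$ candidates that Lemma 8(ii) provides for $z$. So a choice is always available.

The graph in Step 3 is plane, because the hole vertices lie on the outer face of $Q_0$. At an identified vertex, the rotation consists of $k$ blocks of legs, all in the same sense. Assign the $k$ chosen realizations to these blocks in the corresponding order. This makes the graph a wiring, so Lemma 7 applies.

The chosen realizations are disjoint, since they lie in different patches or in sectors separated by tethers, and their terminals are distinct and thin. The paths from Lemma 7 use only thin vertices and meet the realizations only at their own terminals.

Contract $G_x$ for every vertex $x$ on these paths. By the definition of a blueprint, the realizations and the paths then form $k$ disjoint models. Undoing the contractions gives $k$ disjoint subgraphs of $G$, each with a minor in $\mathcal H$. ∎

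*Proof of Theorem 2.* Find one model, if there is one, by Proposition 3. Run the algorithm of Theorem 1 for $k=2,\dots,n$, and return the largest valid packing found. With high probability it has at least $\lfloor \mathrm{OPT}^{1/c}\rfloor$ members, so we may take $\delta=1/c$. ∎

## 7 Concluding remarks

We have shown that packing any fixed connected minor can be approximated with polynomial loss, whether or not the Erdős–Pósa property holds. The exponent we obtain is very small, and we have made no attempt to optimize it. Its dependence on $\mathcal H$ comes from Step 1 of Lemma 8. We do not know whether it can be made independent of $\mathcal H$, or whether a ratio of $\mathrm{OPT}^{o(1)}$ is possible.

Randomness is used only in Proposition 1. A deterministic algorithm for that proposition, polynomial in both $t$ and $n$, would make our algorithm deterministic.

Two further cases remain open. For disconnected $H$, the components of one model may lie in different charts. For topological minors, a large clique minor no longer yields a packing, so the first step of the reduction needs a replacement.
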